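\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmZ}{Zelmanov's theorem}
\newtheorem*{thmG}{Gruenberg's theorem}

\newcommand{\F}{\mathbb F_p}
\newcommand{\gr}{\operatorname{gr}}

\title{\normalsize{\bf VARIETIES OF GROUPS WITH ENGEL WORD-VALUES:\\ A PROOF WITHOUT LINEAR GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a power of a multilinear commutator word. Shumyatsky, Tortora and Tota proved that the groups $G$ whose $w$-values are $n$-Engel and whose verbal subgroup $w(G)$ is locally nilpotent form a variety (Theorem A). We deduce this from Zelmanov's theorem on Lie algebras and textbook facts alone. A chain condition replaces the theory of $p$-adic analytic groups and the Tits alternative. The method also gives a short proof of their Theorem B, and derives their Theorem C from the same bound for finite groups that they use.
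\end{abstract}

\section{Introduction}

The groups satisfying a given set of laws form a variety. Birkhoff's theorem \cite[2.3.5]{Rob} allows one to recognize a variety by checking closure under subgroups, quotients and Cartesian products. For a class defined by a local condition, the last of these can be very hard. For locally finite groups of given exponent it amounts to the Restricted Burnside Problem, solved by Zelmanov \cite{ze1,ze2}. His work also implies that the locally nilpotent $n$-Engel groups form a variety (see \cite{w}).

We write $[g,x]=g^{-1}x^{-1}gx$, $[g,{}_0x]=g$ and $[g,{}_{j+1}x]=[[g,{}_jx],x]$, and use the same notation for iterated Lie brackets. An element $x\in G$ is {\em Engel} if for each $g\in G$ the sequence $[g,{}_jx]$ reaches $1$. It is {\em $n$-Engel} if $[g,{}_nx]=1$ for all $g$. A {\em multilinear commutator word} is either a variable or the commutator of two multilinear commutator words with no variable in common. For instance, $\delta_0$ is a variable and $\delta_{k+1}$ is the commutator of two copies of $\delta_k$ in disjoint variables. The values of a word $w$ in $G$ generate the verbal subgroup $w(G)$; thus $\delta_k(G)$ is the derived subgroup $G^{(k)}$.

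Our main purpose is to simplify the proof of the following theorem of Shumyatsky, Tortora and Tota \cite{STT}. Throughout, $m$ and $n$ are positive integers.

\begin{thmA}
Let $w=v^m$, where $v$ is a multilinear commutator word. The groups $G$ such that every $w$-value is $n$-Engel and $w(G)$ is locally nilpotent form a variety.
\end{thmA}

The proof in \cite{STT} rests on a nilpotency criterion for residually finite groups from \cite{BSTT}. There, Zelmanov's theorem shows that a certain Lie algebra is nilpotent. Lazard's theory \cite{laz} then makes the corresponding pro-$p$ group $p$-adic analytic, and hence linear. The Tits alternative gives solubility, and a result on Engel elements in groups with an ascending series of locally soluble factors finishes the argument. Later proofs of related results, such as those in \cite{AS,BS}, also pass through linear groups.

We keep the first step and replace the others. Once the Lie algebra is finite-dimensional, its enveloping algebra is Noetherian. This gives the maximal condition on subgroups closed in the pro-$p$ topology, and that condition is enough for Baer's elementary argument on Engel elements \cite{baer}. Apart from standard facts on nilpotent groups and enveloping algebras, the proof of Theorem A quotes only the following two results. The earlier proof uses both of them as well.

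\begin{thmZ}[{\cite[Theorem 1]{ze}}]
A Lie algebra over a field is nilpotent if it satisfies a polynomial identity and has a finite generating set such that the generators and all their iterated commutators are ad-nilpotent.
\end{thmZ}

\begin{thmG}[{\cite[12.3.3]{Rob}}]
If finitely many Engel elements generate a soluble group, then that group is nilpotent.
\end{thmG}

We also treat the two companion theorems of \cite{STT}. Let $\mathcal R$ be the class of groups having an ascending normal series in which each factor is locally soluble or locally finite.

\begin{thmB}
Let $w=v^m$, where $v$ is a multilinear commutator word and $m$ is a prime-power. The groups $G$ such that every $w$-value is $n$-Engel and $v(G)\in\mathcal R$ form a variety.
\end{thmB}

\begin{thmC}
Let $w=v^m$, where $v$ is the product of $896$ copies, in disjoint variables, of a multilinear commutator word $u$. The groups $G$ such that every $w$-value is $n$-Engel and $u(G)\in\mathcal R$ form a variety.
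\end{thmC}

As in \cite{STT}, these two depend on the classification of finite simple groups. For Theorem B we use the fact that every element of a finite non-abelian simple group is a commutator \cite{ore}. For Theorem C we quote the same bound of Shumyatsky as \cite{STT} does. We do not reprove that bound, and simplify only the deduction from it.

\section{Proof of Theorem A}

We start with Baer's theorem, in a topological form. The argument is Baer's \cite{baer} (see \cite[12.3.7]{Rob}); our observation is that it needs the maximal condition only for closed subgroups. Versions for other chain conditions are surveyed in \cite{abd}.

\begin{lem}\label{norm}
Let $E$ be a normal subset of a nilpotent group $U$, and let $I$ be a subgroup of $U$ not containing $E$. Then some element of $E\setminus I$ normalizes $I\cap E$.
\end{lem}

\begin{proof}
Take a series $I=I_0\trianglelefteq I_1\trianglelefteq\dots\trianglelefteq I_r=U$, and the least $j$ for which $I_j$ contains an element of $E\setminus I$. This element normalizes $I_{j-1}\cap E=I\cap E$.
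\end{proof}

\begin{lem}\label{baer}
In a Hausdorff topological group with the maximal condition on closed subgroups, the Engel elements generate a nilpotent subgroup.
\end{lem}

\begin{proof}
Let $E$ be the set of Engel elements. Call a subgroup an $E$-subgroup if it has the form $\overline{\langle S\rangle}$ with $S\subseteq E$. By the maximal condition, $S$ can be replaced here by a finite subset. The closure of a nilpotent subgroup is nilpotent, so Gruenberg's theorem shows that $\overline{\langle S\rangle}$ is nilpotent whenever $\langle S\rangle$ is soluble. Let $\mathcal M$ be the set of maximal nilpotent $E$-subgroups. Taking $S=(U\cap E)\cup\{e\}$, we obtain:
\begin{equation}\label{self}
\text{if $e\in E$ normalizes $U\in\mathcal M$, then $e\in U$.}
\end{equation}

Every Engel element lies in a member of $\mathcal M$, so it suffices to show that there is only one member. Otherwise choose distinct $U,V\in\mathcal M$ with $I=\overline{\langle U\cap V\cap E\rangle}$ maximal. Since $I$ is proper in both $U$ and $V$, Lemma \ref{norm} gives Engel elements $a\in U\setminus I$ and $b\in V\setminus I$ that normalize $I$. Note that $b\notin U$, by the definition of $I$.

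Suppose that $g$ normalizes $I$ and $[g,a]$ normalizes $U$. Then $a^g=a[g,a]^{-1}$ normalizes $U$, and so lies in $U$ by (\ref{self}). Thus $U\cap U^g$ contains both $I$ and the Engel element $a^g\notin I$. The maximality of $I$ forces $U^g=U$.

The elements $[b,{}_ja]$ all normalize $I$, and they are trivial for large $j$. By the previous paragraph and descending induction on $j$, they all normalize $U$. For $j=0$ this contradicts (\ref{self}).
\end{proof}

Every $\delta_{k+1}$-value is a $\delta_k$-value. Hence the $\delta_k$-values of a group form a normal subset closed under commutators. Also, induction on the multilinear commutator word $v$ shows that for large $k$ all $\delta_k$-values are $v$-values. Fix such a $k\geq1$, and let $\mathcal E$ be the variety defined by the law
\[
[y,{}_n\,\delta_k(x_1,\dots,x_{2^k})^m]=1.
\]

The next lemma produces the chain condition. Its first half checks the hypotheses of Zelmanov's theorem in the usual way, as in \cite{BSTT}. The ad-nilpotency goes back to Lazard and the polynomial identity is a case of a result of Wilson and Zelmanov \cite{wize}; we prove both directly. The passage to graded ideals is familiar from the proof that Iwasawa algebras are Noetherian \cite{laz}.

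Recall that the pro-$p$ topology of a group has the normal subgroups of $p$-power index as a base of neighbourhoods of $1$. By a {\em $p$-quotient} we mean a quotient that is a finite $p$-group.

\begin{lem}\label{noeth}
Let $G\in\mathcal E$ and let $H$ be generated by finitely many $\delta_k$-values of $G$. Let $N\trianglelefteq H$ be generated by the $m$-th powers of all $\delta_k$-values of $G$ that lie in $H$. Then, for each prime $p$,
\begin{itemize}
\item[$(i)$] $H$ has the maximal condition on subgroups closed in its pro-$p$ topology;
\item[$(ii)$] the orders of the $p$-quotients of $H/N$ are bounded.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Delta$ be the augmentation ideal of $\F H$, and form the graded algebra $A=\bigoplus_{i\geq0}A_i$, where $A_i=\Delta^i/\Delta^{i+1}$. For $i\geq 1$, say that $g\in H$ {\em represents} $a\in A_i$ if $g-1$ lies in the coset $a$. Suppose that $g,h$ represent $a,b$. The formulas
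\begin{gather*}
[g,h]-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr),\\
h^p-1=(h-1)^p,\qquad gh-1=(g-1)+(h-1)+(g-1)(h-1)
\end{gather*}
show that $[g,h]$ represents $[a,b]=ab-ba$, that $h^p$ represents $b^p$, and that $gh$ represents $a+b$ if the degrees agree. Write $m=qm_0$, where $q\geq 1$ is a power of $p$ and $p\nmid m_0$, and put $s=nq$. Then
\begin{equation}\label{lead}
[g,{}_nh^m]\quad\text{represents}\quad m_0^n[a,{}_nb^q]=m_0^n[a,{}_sb].
\end{equation}

The given generators of $H$ represent elements $a_1,\dots,a_d$ that span $A_1$, and so generate $A$ as an algebra with $1$. Let $L$ be the Lie algebra they generate. It is graded, and its homogeneous elements are represented by elements of $H$. Each $a_i$, and each iterated commutator of the $a_i$, is represented by a $\delta_k$-value of $G$, and is therefore ad-nilpotent on $L$ by (\ref{lead}).

To find an identity of $L$, put $r=2^k$ and consider the following law of $H$, in $t=rs+1$ variables:
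\[
f=[y,{}_n\,\delta_k(x_{11}\cdots x_{1s},\,\dots,\,x_{r1}\cdots x_{rs})^m].
\]
Expand $f$ as a power series over $\F$ in the non-commuting indeterminates $Y=y-1$ and $X_{ij}=x_{ij}-1$. The calculation that gave (\ref{lead}) now gives
\[
f=1+m_0^n\bigl[Y,{}_s\,\delta_k\bigl({\textstyle\sum_j}X_{1j},\dots,{\textstyle\sum_j}X_{rj}\bigr)\bigr]+(\text{terms of degree}>t).
\]
The part of the middle term having degree one in each indeterminate is a multilinear Lie polynomial $\psi$. It is non-zero, since the monomial $Y(X_{11}\cdots X_{r1})\cdots(X_{1s}\cdots X_{rs})$ has coefficient $m_0^n$. For each set $J$ of variables, let $f_J$ be obtained from $f$ by setting those variables equal to $1$. By inclusion and exclusion,
\[
\sum_J(-1)^{|J|}f_J=\psi+(\text{terms of degree $>t$ involving every indeterminate}).
\]
Take $t$ homogeneous elements of $L$, with degrees summing to $e$. Substitute for the variables elements of $H$ representing them, and compute modulo $\Delta^{e+1}$. The left side vanishes because each $f_J$ becomes $1$, and the terms in parentheses fall into $\Delta^{e+1}$. Thus $\psi$ vanishes on homogeneous elements, and by multilinearity on all of $L$.

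By Zelmanov's theorem $L$ is nilpotent. So it has a finite basis $b_1,\dots,b_l$ whose members are represented by $\delta_k$-values of $G$. Being a quotient of the universal enveloping algebra of $L$, the algebra $A$ is right Noetherian and is spanned by the products $b_1^{e_1}\cdots b_l^{e_l}$ \cite[Chapter V]{jac}.

$(i)$ To a subgroup $S\leq H$ attach the right ideal $I_S$ of $\F H$ generated by $S-1$, and the right ideal
\[
\gr I_S=\bigoplus_i\bigl((I_S\cap\Delta^i)+\Delta^{i+1}\bigr)/\Delta^{i+1}
\]
of $A$. As $A$ is right Noetherian, it is enough to prove that closed subgroups $S\leq T$ with $\gr I_S=\gr I_T$ are equal. Induction on $i$ gives $I_T\subseteq I_S+\Delta^i$ for all $i$. If $P$ is a $p$-quotient of $H$, the augmentation ideal of $\F P$ is nilpotent, so $I_S$ and $I_T$ have the same image in $\F P$. The codimensions of these images are the indices in $P$ of the images of $S$ and $T$. Hence $S$ and $T$ have the same image in every such $P$. Being closed, they are equal.

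$(ii)$ In a $p$-quotient $P$ of $H/N$, the $\delta_k$-values representing the $b_i$ have order dividing $q$. The graded algebra built from $\F P$ has dimension $|P|$, and is a quotient of $A$ in which every $b_i^q$ vanishes. Hence $|P|\leq q^l$.
\end{proof}

We now combine the two preceding lemmas. The passage from one prime to all primes is a variant of \cite[Lemma 2.1]{w}.

\begin{pro}\label{main}
If $K\in\mathcal E$ is generated by finitely many Engel elements, then the nilpotent quotients of $K$ have bounded class.
\end{pro}

\begin{proof}
We first bound the class of the $p$-quotients for a fixed prime $p$. For this we may assume that $K$ is residually a finite $p$-group. By Gruenberg's theorem $K/K^{(k+1)}$ is nilpotent, so its subgroups are finitely generated. Thus $K^{(k)}=HK^{(k+1)}$, with $H$ generated by finitely many $\delta_k$-values. Define $N$ as in Lemma \ref{noeth}, with $G=K$. The pro-$p$ topology of $H$ is Hausdorff and $N$ is generated by Engel elements, so $N$ is nilpotent by Lemmas \ref{noeth}$(i)$ and \ref{baer}.

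If $P$ is a $p$-quotient of $K$, then $H$ maps onto $P^{(k)}$, since it does so modulo $P^{(k+1)}$. By Lemma \ref{noeth}$(ii)$, the image of $N$ has bounded index in $P^{(k)}$. So the derived length of $P$ is bounded independently of $P$. Therefore $K$ is soluble, and hence nilpotent by Gruenberg's theorem. This gives the bound for $p$.

Return to the original $K$, and let $C_j=\gamma_j(K)/\gamma_{j+1}(K)$ be its lower central factors. If $C_j\neq C_j^p$, then $K$ has a $p$-quotient of class $j$, because the finitely generated nilpotent group $K/\gamma_j(K)^p\gamma_{j+1}(K)$ is residually finite. Thus, for each $p$, we have $C_j=C_j^p$ for all large $j$. Taking $p=2$ shows that one of the finitely generated abelian groups $C_j$ is finite, of exponent $e$, say. All later factors then have exponent dividing $e$. Taking the finitely many primes dividing $e$ shows that $C_j=1$ for large $j$.
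\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Subgroups and quotients inherit the two conditions. Let $G$ be a Cartesian product of groups $G_i$ satisfying them. The $w$-values of $G$ are $n$-Engel, and in particular $G\in\mathcal E$. Let $K$ be generated by finitely many $w$-values of $G$. Its projection to $G_i$ is a finitely generated subgroup of $w(G_i)$, hence nilpotent. By Proposition \ref{main} these projections have bounded class, so $K$ is nilpotent. Thus $w(G)$ is locally nilpotent.
\end{proof}

\section{Proof of Theorem B}

The assumption on $m$ enters only through the following lemma, which is known in substance (compare \cite[Proposition 3.3]{STT}).

\begin{lem}\label{finite}
Let $H$ and $N$ be as in Lemma \ref{noeth}. If $m$ is a power of a prime $p$, then the orders of the finite quotients of $H/N$ are bounded.
\end{lem}

\begin{proof}
Such a quotient $Q$ satisfies the law $\delta_k^m=1$. In a non-abelian composition factor, every element would be a commutator \cite{ore}, hence a $\delta_k$-value, hence a $p$-element. This is impossible, so $Q$ is soluble. The $\delta_k$-values of $G$ lying in $H$ map onto a normal generating set of $Q$ that consists of $p$-elements and is closed under commutators. By induction, each $Q^{(j)}$ is generated by elements of this set. Thus every $Q^{(j)}/Q^{(j+1)}$ is a $p$-group, and Lemma \ref{noeth}$(ii)$ applies.
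\end{proof}

We also need a form of a well-known finite generation argument; see \cite[Section 2]{BSTT}.

\begin{lem}\label{fg}
Let $T$ be a normal subgroup of a finitely generated group $K$. If $K/T$ is nilpotent and is generated by images of Engel elements of $K$, then $T$ is finitely generated.
\end{lem}

\begin{proof}
Apply Lemma \ref{norm} repeatedly in $K/T$ to the image of the set of Engel elements. Since $K/T$ has the maximal condition, we obtain a series $T=T_0\trianglelefteq\dots\trianglelefteq T_r=K$ in which each term is generated by the previous one and an Engel element. By induction we may therefore assume that $K=\langle t_1,\dots,t_d,e\rangle$, with $t_i\in T$ and $e$ Engel.

There are only finitely many elements $[t_i,{}_je]$ with $j\geq0$. Let $S\leq T$ be the subgroup they generate. The relations $[t_i,{}_je]^e=[t_i,{}_je][t_i,{}_{j+1}e]$ give $S^e\leq S$ and, by descending induction on $j$, also $S\leq S^e$. So $S$ is normal in $K$ and $K/S$ is cyclic. Hence $T/S$ is cyclic and $T$ is finitely generated.
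\end{proof}

The way $T$ is shown to be trivial below follows the proof of \cite[Theorem B]{BSTT}.

\begin{proof}[\bf Proof of Theorem B]
Again only a Cartesian product $G$ of groups $G_i$ in the class needs attention. Its $w$-values are $n$-Engel, so $G\in\mathcal E$. We first note that
\begin{itemize}
\item[$(*)$] every non-trivial finitely generated subgroup of $G^{(k)}$ has a non-trivial finite quotient.
\end{itemize}
Indeed, such a subgroup has a non-trivial image in some $v(G_i)\in\mathcal R$. The first term of the ascending series containing this image is indexed by a successor ordinal. So the image has a non-trivial quotient that is finite or soluble, and $(*)$ follows.

Let $H$ and $N$ be as in Lemma \ref{noeth}. We claim that $N$ is nilpotent and of finite index in $H$. By Lemma \ref{finite}, among the normal subgroups of finite index in $H$ that contain $N$ there is a smallest one, $K$. It is finitely generated, and $N$ maps onto each of its finite quotients. Since $N$ is generated by Engel elements, these quotients are nilpotent by Lemma \ref{baer} for the discrete topology.

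The finitely generated abelian group $K/NK'$ has no non-trivial finite quotient, so $K=NK'$. Hence finitely many Engel elements generate $K$ modulo $K'$, and the subgroup they generate maps onto every nilpotent quotient of $K$. By Proposition \ref{main}, the lower central series of $K$ stabilizes, at $T$, say. By Lemma \ref{fg}, $T$ is finitely generated.

If $T\neq1$, then by $(*)$ it has a proper characteristic subgroup $S$ of finite index. The centralizer of $T/S$ in $K/S$ is nilpotent and of finite index, so $K/S$ is residually finite. But $T$ has trivial image in all finite quotients of $K$, as they are nilpotent. This contradiction shows that $K$ is nilpotent. Now $K=NK'$ gives $K=N$, proving the claim.

Let $W$ be the verbal subgroup of $G$ corresponding to $\delta_k^m$. As $H$ varies, the groups $H$ and $N$ form directed families with unions $G^{(k)}$ and $W$. So the factors of the normal series
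\[
1\leq W\leq G^{(k)}\leq v(G)
\]
are, in turn, locally nilpotent, locally finite and soluble. Thus $v(G)\in\mathcal R$.
\end{proof}

\section{Proof of Theorem C}

Here Lemma \ref{finite} is replaced by the following result of Shumyatsky \cite{shu}, whose proof was corrected in \cite{KS}. We use it in the form recorded in \cite[Lemma 4.1]{STT}.

\begin{thm}\label{896}
Let $Q=\langle g_1,\dots,g_d\rangle$ be a finite group. Suppose that $z^m=1$ whenever $z$ is a product of $896$ $\delta_k$-values of $Q$, or is one of $g_i$, $[g_i,x]$, $[[g_i,x],y]$ with $x,y\in Q$. Then $|Q|$ is bounded in terms of $d,k,m$.
\end{thm}

\begin{proof}[\bf Proof of Theorem C]
Choose $k\geq1$ so that all $\delta_k$-values are $u$-values, and let $G$ be a Cartesian product of groups in the class. Since $1$ is a $u$-value, $G\in\mathcal E$ and $v(G)=u(G)$.

Let $H$ be generated by $\delta_k$-values $g_1,\dots,g_d$ of $G$. This time let $N$ be generated by the elements $(x_1\cdots x_{896})^m$, where the $x_j$ are $\delta_k$-values of $G$ lying in $H$. Then $N$ is normal in $H$ and is generated by Engel elements. For $x,y\in H$, each of $g_i$, $[g_i,x]$, $[[g_i,x],y]$ is a product of at most four $H$-conjugates of $g_i^{\pm1}$, and these conjugates are $\delta_k$-values of $G$. So Theorem \ref{896} bounds the orders of the finite quotients of $H/N$.

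These are the only properties of $N$ used to prove the claim in the proof of Theorem B. That proof therefore applies, with $W$ generated by the $m$-th powers of all products of $896$ $\delta_k$-values of $G$.
\end{proof}

\section{Concluding remarks}

The hypothesis $v(G_i)\in\mathcal R$ was used only to obtain $(*)$. A group is called locally graded if each of its non-trivial finitely generated subgroups has a non-trivial finite quotient. The proofs thus give the following description, to be compared with those in \cite[Section 5]{STT}.
\medskip

\noindent{\it In Theorems B and C, the variety consists exactly of the groups $G$ such that every $w$-value is $n$-Engel and $v(G)$ is locally graded.}
\medskip

It is asked in \cite{STT} whether Theorem B holds for every $m$. We do not settle this. The argument of Section 3 proves it for any $m$ for which the conclusion of Lemma \ref{finite} holds.

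\end{document}
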